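# Borel summability, alien algebra and convergence of the trans-series in the O(4) sigma model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of the two dimensional O(4) sigma model in a magnetic field, starting from its Bethe ansatz integral equation. We prove that the perturbative series of the energy and the density are Borel summable off the real axis and resurgent. We compute all their alien derivatives, infrared and ultraviolet, and show that these generate commuting copies of $sl(2)$. We then prove that the median resummation converges to the exact solution at every Fermi rapidity, with an explicit error bound. Summability and convergence of the trans-series are also proved for all O(N) models with $N\ge5$.

## 1 Introduction

In an asymptotically free theory the perturbative series diverges and misses the powers of the dynamical scale. Resurgence proposes to cure both problems with a trans-series. This involves three claims: each series can be Borel summed, its Borel singularities generate the other sectors, and the sum over sectors converges to the observable.

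The O(N) sigma models in a magnetic field are a natural place to settle these claims. Their ground state obeys a linear integral (TBA) equation on a rapidity interval $[-B,B]$ [2], whose large $B$ expansion can be generated by Volin's method [3]. For $N=4$, Abbott, Bajnok, Balog, Hegedűs and Sadeghian [1] identified the alien derivatives at $\pm1,\pm2$ numerically and matched the first terms of the median resummation to the TBA.

Much has been learned since. Bajnok, Balog and Vona derived the relations at $\pm1$ from Volin's equations, using a large order ansatz for the one at $-1$ [4]. Mariño, Miravitllas and Reis obtained exponential corrections by tilting the Wiener–Hopf contour, and located ultraviolet renormalons by turning it to the opposite half-axis [5]; see also [6]. Bajnok, Balog and Vona then wrote the full formal trans-series in terms of a basis of perturbative series and found its positive alien derivatives [7, 8].

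The derivation in [7] assumes that lateral Borel resummation reproduces the TBA, and infers the alien derivatives from this assumption. Convergence of the sum over sectors was conjectured in [9], where a proof is listed as an open problem, and was observed numerically in [8].

Here we prove both the assumption and the conjecture, and complete the alien calculus on the negative axis. The tilted contours are those of [5], and the basis and the formal trans-series are those of [7]. We add an operator treatment that works for all directions of the contour, and a positivity estimate that controls all sectors at once.

### 1.1 Summary

Put $z=2B$ and normalize the exact energy density and particle density as in [1]:

$$\epsilon=\frac{m^2e^{2B}}{16}\,\hat\epsilon_{\rm TBA},\qquad \rho=me^{B}\sqrt{\frac{B}{8\pi}}\;\hat\rho_{\rm TBA}.\tag{1}$$

Introduce

$$\mathcal P=\{2,4,6,\dots\}\cup\{-1,-3,-5,\dots\},\quad \mathcal Z=-\mathcal P,\quad s_p=\frac{|p|}{16^{l}}\binom{2l}{l}^{2},\quad l=\Big\lfloor \frac{|p|}2\Big\rfloor .\tag{2}$$

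The Borel transform of $\varphi=c+\sum c_n n!\,z^{-n-1}$ is $\mathcal B\varphi(t)=\sum c_nt^n$. The Borel sums along rays above and below the real axis are $S_\pm$. We use the sign convention of [1]: on either real half-line, the sum on the counterclockwise side is the sum on the clockwise side composed with $\exp(-\sum e^{-nz}\Delta_n)$, where $n$ runs over that half-line.

**(I) Summability.** There are formal series $A_{j,k}=A_{k,j}=\frac1{j+k}+O(1/z)$ and $\varrho_j=\frac1j+O(1/z)$, with $j,k\in\mathcal Z$, such that $\hat\epsilon=2A_{1,1}$ and $\hat\rho=\varrho_1$ are the asymptotic expansions of $\hat\epsilon_{\rm TBA}$ and $\hat\rho_{\rm TBA}$. Every element of the algebra $\mathcal R$ generated by the $A_{j,k}$ and $\varrho_j$ is Borel summable in all non-real directions. Along $\arg t=\pm\pi/4$ its Laplace integral converges for every $B>0$.

**(II) Resurgence.** These Borel transforms continue analytically along every path that avoids $\mathbb Z$, and have only simple singularities (a simple pole plus a logarithm). For $p\in\mathcal P$,

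$$\begin{aligned}\Delta_pA_{j,k}&=2is_p\,A_{j,-p}A_{-p,k},&\Delta_p\varrho_j&=2is_p\,A_{j,-p}\,\varrho_{-p},\\ \Delta_{-p}A_{j,k}&=-\frac{2i}{s_p}\,\delta_{j,-p}\,\delta_{k,-p},&\Delta_{-p}\varrho_j&=0 .\end{aligned}\tag{3}$$

This covers every non-zero integer.

**(III) Convergence.** Define the sectors by finite sums over positive even $p_1,\dots,p_r$:

$$\hat\epsilon_n=2\sum_{r\ge1}i^r\sum_{p_1+\dots+p_r=2n}s_{p_1}\cdots s_{p_r}\,A_{1,-p_1}A_{-p_1,-p_2}\cdots A_{-p_r,1}.\tag{4}$$

Define $\hat\rho_n$ in the same way, without the factor 2 and with $\varrho_{-p_r}$ as the last factor. Then **for every $B>0$**

$$\hat\epsilon_{\rm TBA}=S_+\hat\epsilon-2ie^{-2B}+\sum_{n\ge1}e^{-4nB}S_+\hat\epsilon_n,\qquad \hat\rho_{\rm TBA}=S_+\hat\rho+\sum_{n\ge1}e^{-4nB}S_+\hat\rho_n .\tag{5}$$

Both sums converge absolutely, and they are the median resummations of $\hat\epsilon$ and $\hat\rho$. Moreover

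$$|S_+\hat\epsilon_n|\le18\qquad\text{for all } n\ge1,\ B>0 .\tag{6}$$

Stopping after $n$ sectors therefore gives $\hat\epsilon_{\rm TBA}$ with an error of at most $18e^{-4(n+1)B}/(1-e^{-4B})$.

**(IV) Other $N$.** For $N\ge5$ the corresponding series in the running coupling of [6, 7] are Borel summable in all non-real directions. Their lateral sums continue analytically to all $B>0$, where the analogues of (5) and (6) hold.

We take the TBA equation as the definition of the model. We do not treat $N=3$, and we prove (II) only for $N=4$.

### 1.2 Outline

Section 2 brings the TBA to Wiener–Hopf form. Sections 3 and 4 prove (I) and (II). Section 5 passes to the running coupling $\alpha$, and section 6 describes the alien algebra. Section 7 proves (III) and (IV). Three technical steps are carried out in the appendices.

## 2 The O(4) model TBA in Wiener–Hopf form

The reduction is standard [2, 5, 7]. We repeat it because we need to know the function spaces involved.

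### 2.1 The integral equation and its factorization

With $m=1$ the equation reads

$$\chi(\theta)-\int_{-B}^BK(\theta-\theta')\chi(\theta')\,d\theta'=\cosh\theta,\qquad 1-\tilde K(\omega)=\tanh\frac{\pi|\omega|}{2},\tag{7}$$

where $\tilde K$ is the Fourier transform of $K$. The kernel is smooth and $O(\theta^{-2})$. It is compact on $L^2(-B,B)$ and $1-\tilde K>0$ for $\omega\neq0$, so there is a unique solution, which is smooth and even. With $\tilde\chi(\kappa)=\int_{-B}^Be^{\kappa\theta}\chi\,d\theta$ we have $\rho=\tilde\chi(0)/2\pi$ and $\epsilon=\tilde\chi(1)/2\pi$.

The Wiener–Hopf factor is

$$g(\kappa)=\sqrt{\frac2\kappa}\;\frac{\Gamma(1+\frac\kappa2)}{\Gamma(\frac12+\frac\kappa2)},\qquad |g(i\omega)|^2=\frac1{1-\tilde K(\omega)}\ge1 .\tag{8}$$

In the right half-plane $g\to1$ at infinity, and $|g|\ge1$ by the maximum principle applied to $1/g$. On $\pm i\mathbb R_+$ the ratio $\sigma(\kappa)=g(-\kappa)/g(\kappa)$ equals $\pm i\mathcal A(\kappa)$, where

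$$\mathcal A(y)=\frac{\cot\frac{\pi y}2}{g(y)^2}=\frac{\Gamma(1-\frac y2)\,\Gamma(\frac12+\frac y2)}{\Gamma(1+\frac y2)\,\Gamma(\frac12-\frac y2)} .\tag{9}$$

This function is meromorphic, with $\mathcal A(0)=1$ and $\mathcal A(y)\mathcal A(-y)=1$. It has simple poles at $p\in\mathcal P$ with residues $s_p$, and simple zeros at $j\in\mathcal Z$ with $\mathcal A'(j)=-1/s_{-j}$. It is bounded outside discs of fixed radius around the poles. For $p>0$ we have $s_p=2/(\pi g(p)^2)$.

Write $d\mu(y)=e^{-zy}\mathcal A(y)\,dy/\pi$. Let $\int_\vartheta$ denote integration along $e^{i\vartheta}\mathbb R_+$, and put $\int_*=\frac12(\int_\vartheta+\int_{-\vartheta})$ with $0<\vartheta<\pi/2$. For $z>0$, Jordan's lemma and the residue theorem give

$$\int_{\mathbb R}\frac{d\omega}{2\pi}\,e^{-iz\omega}\sigma(i\omega)F(i\omega)=\int_*F\,d\mu=\int_\vartheta F\,d\mu+i\sum_{p>0}s_pe^{-pz}F(p).\tag{10}$$

Here $F$ is holomorphic in the right half-plane, vanishes at infinity, is integrable on the imaginary axis, and is $O(|y|^{-a})$ at the origin for some $a<1$. A simple pole of $F$ at $1$ is allowed, since $\mathcal A(1)=0$. The first equality allows any pole there.

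### 2.2 The projected equations

Let $H^2$ be the Hardy space of the right half-plane, with $\langle F,G\rangle=\frac1{2\pi}\int\overline{F(i\omega)}G(i\omega)\,d\omega$. Extend $\chi$ by zero and put $r(t)=-(K*\chi)(B+t)$ for $t>0$. The Fourier transform of $\chi-K*\chi$ gives, for imaginary $\kappa$,

$$\frac{\tilde\chi(\kappa)}{g(\kappa)g(-\kappa)}=e^{-B\kappa}U(\kappa)+e^{B\kappa}U(-\kappa),\qquad U=\int_0^\infty e^{-\kappa t}r\,dt+\frac{e^B}{2(1-\kappa)}-\frac{e^{-B}}{2(1+\kappa)} .$$

Setting $\kappa=0$ shows that $U(0)=0$. Since $r=O(t^{-2})$, it follows that $U=O(|\kappa|^{1/2})$, so $gU$ is bounded near the origin. Define

$$X(\kappa)=\frac{2e^{-B}}{g(1)}\,g(\kappa)U(\kappa),\qquad Y(\kappa)=\frac{2e^{-B(1+\kappa)}\tilde\chi(\kappa)}{g(1)g(\kappa)} .$$

Then $X-\frac1{1-\kappa}$ and $Y$ are bounded elements of $H^2$, and on the imaginary axis

$$Y(\kappa)=X(-\kappa)+e^{-z\kappa}\sigma(\kappa)X(\kappa).\tag{11}$$

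By (1), $Y(1)=\hat\epsilon_{\rm TBA}/2$ and $Y(\kappa)\simeq\sqrt{\pi z\kappa}\,\hat\rho_{\rm TBA}$ as $\kappa\to0$. Projecting (11) on $H^2$ and on its orthogonal complement gives

$$X(\kappa)+\int_*\frac{X\,d\mu}{\kappa+y}=\frac1{1-\kappa},\qquad \frac{\hat\epsilon_{\rm TBA}}2=\frac12+\int_*\frac{X\,d\mu}{1-y}.\tag{12}$$

For the density, appendix A shows that

$$\hat\rho_{\rm TBA}=1-\int_*b(zy)e^{-zy}\Big[\frac1{1-y}+\frac{\mathcal A(y)-1}{y}X(y)\Big]\frac{dy}\pi,\qquad b(u)=\sqrt{\frac u\pi}\,e^{u/2}K_1\Big(\frac u2\Big),\tag{13}$$

where $K_1$ is the modified Bessel function.

## 3 Perturbation theory and its Borel summation

### 3.1 The equation on a ray

Let $z$ now be complex. Take $\vartheta\notin\pi\mathbb Z$ such that $\zeta=ze^{i\vartheta}$ has positive real part. For $j,k\in\mathcal Z$ consider

$$P_j(\kappa)+\int_\vartheta\frac{P_j\,d\mu}{\kappa+y}=u_j(\kappa),\qquad u_j(\kappa)=\frac1{j-\kappa},\tag{14}$$

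and the functions

$$A_{j,k}=\frac1{j+k}+\int_\vartheta\frac{P_j\,d\mu}{k-y},\qquad \varrho_j=\frac1j-\int_\vartheta b(zy)e^{-zy}\Big[\frac1{j(j-y)}+\frac{\mathcal A(y)-1}yP_j(y)\Big]\frac{dy}\pi .\tag{15}$$

We shall use the same symbols for their asymptotic series.

On the ray, (14) reads $(1+\mathsf Cw)P_j=u_j$. Here $w(r)=e^{-\zeta r}\mathcal A(re^{i\vartheta})$, and $\mathsf C$ has kernel $1/\pi(r+r')$ on $L^2(\mathbb R_+)$. This operator is positive, and $\mathsf C\le1$ by Hilbert's inequality [10]. Suppose $w$ is bounded and $\operatorname{Re}w\ge-c$ with $0\le c<1$. Then $1+\mathsf C^{1/2}w\mathsf C^{1/2}$ has real part at least $1-c$, so

$$(1+\mathsf Cw)^{-1}=1-\mathsf C^{1/2}(1+\mathsf C^{1/2}w\mathsf C^{1/2})^{-1}\mathsf C^{1/2}w$$

exists and has norm at most $1+\|w\|_\infty/(1-c)$. This applies in two cases.

(a) $\vartheta$ stays away from $\pi\mathbb Z$, $|\arg\zeta|\le\frac\pi2-\eta$, and $|z|$ is large. Then $w=e^{-\zeta r}+O(1/z)$ uniformly in $r$, and $\operatorname{Re}e^{-\zeta r}\ge-e^{-\frac\pi2\tan\eta}$.

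(b) $\vartheta=\pm\pi/4$ and $\operatorname{Re}\zeta>0$ is arbitrary. Then $w(0)=1$, and $|w|\le e^{-r\operatorname{Re}\zeta}$ by appendix B.

The estimates below are uniform in case (a) and locally uniform in case (b).

To control the origin we use the norm $\|F\|_\delta=\|(1+r^{-\delta})F\|$. Conjugation by the weight changes the kernel of $\mathsf C$ by at most $[\max(r/r',r'/r)^\delta-1]/\pi(r+r')$. By Schur's test with $r^{-1/2}$, the norm of this change tends to zero with $\delta$. Hence the inverse is also bounded in the weighted norm for some small $\delta>0$.

On the ray $|u_j|\le1/|j\sin\vartheta|$. Therefore $P_j-u_j=-(1+\mathsf Cw)^{-1}\mathsf Cwu_j$ has weighted norm $O(1/|j|)$. Since $b(u)=O(1+|u|^{-1/2})$, the Cauchy–Schwarz inequality gives

$$A_{j,k}-\frac1{j+k}=O\Big(\frac{|z|^{-1/2}}{|jk|}\Big),\qquad \varrho_j-\frac1j=O\Big(\frac{|z|^{-1/2}}{|j|}\Big).\tag{16}$$

These functions are holomorphic in $z$. Also $A_{j,k}=A_{k,j}$, because $w(1+\mathsf Cw)^{-1}$ equals its transpose.

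Equation (14) extends $P_j$ to all $\kappa$ off the opposite ray, and $P_j(p)=A_{j,-p}$. In closed sectors avoiding that ray, Cauchy–Schwarz gives

$$P_j(\kappa)-u_j(\kappa)=O\big(\min(|\kappa|^{\delta-1/2},|\kappa|^{-1})\big).\tag{17}$$

We may therefore rotate the contour. By uniqueness, (15) does not change as long as the ray does not cross the real axis.

### 3.2 Crossing the real axis

Let $\Lambda$ be $\mathbb R_+$ or $\mathbb R_-$. Take two nearby rays on opposite sides of $\Lambda$, and mark the quantities belonging to one of them by a prime. Put $\tau=-1$ if the primed ray is the counterclockwise one, and $\tau=1$ otherwise.

In the equation for $P'_j$, move the contour to the unprimed ray, closing it on arcs of half-integer radius. The pole of $P_j'$ at $j$ is cancelled by the zero of $\mathcal A$. Each pole $p\in\Lambda$ of $\mathcal A$ adds a multiple of $u_{-p}$ to the source. By (17) and uniqueness,

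$$P_j'=P_j+2i\tau\sum_{p\in\mathcal P\cap\Lambda}s_pe^{-pz}A'_{j,-p}\,P_{-p}.$$

Now move the contours in (15) and insert this expression.

In $A'_{j,k}$ the residue at $p$ supplies the term $1/(k-p)$ of $A_{-p,k}$. If $j=k\in\Lambda$ there is one more residue, $e^{-jz}\mathcal A'(j)/\pi$.

In $\varrho_j'$ the bracket is regular at $y=j$. The residue at $p$ supplies $-b(zp)/p$, which by (A.2) is the part of $\varrho_{-p}$ that does not contain $P_{-p}$.

In terms of matrices indexed by $\mathcal Z$, the result is

$$A'=A+\tau A'\mathsf DA+\tau\mathsf E,\qquad \varrho'=\varrho+\tau A'\mathsf D\varrho .\tag{18}$$

The only non-zero entries of $\mathsf D$ and $\mathsf E$ are

$$\mathsf D_{-p,-p}=2is_pe^{-pz}\quad(p\in\mathcal P\cap\Lambda),\qquad \mathsf E_{j,j}=-\frac{2i}{s_{-j}}e^{-jz}\quad(j\in\mathcal Z\cap\Lambda).$$

Their indices have opposite signs, so $\mathsf{DE}=\mathsf{ED}=0$.

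The same argument applies to the exact equations (12) and (13), where only half of the contour has to be moved. Thus for $z>0$, $\Lambda=\mathbb R_+$ and the unprimed ray $\vartheta=\pi/4$, equation (18) also holds for the entries

$$A'_{1,1}=\tfrac12\hat\epsilon_{\rm TBA},\qquad A'_{1,-p}=X(p),\qquad\varrho_1'=\hat\rho_{\rm TBA},\qquad\text{with }\tau=\tfrac12 .\tag{19}$$

### 3.3 Borel summability

We use two classical theorems [11].

- *Ramis–Sibuya.* Let bounded holomorphic functions be given on sectors that cover a neighbourhood of infinity, with differences $O(e^{-c|z|})$ on the overlaps. Then they have a common Gevrey-1 asymptotic expansion.
- *Watson.* A function with a Gevrey-1 expansion in a sector of opening larger than $\pi$, bisected by $\arg z=-\vartheta$, is the Borel sum of that expansion in the direction $\vartheta$.

Fix $0<\eta<\pi/2$. The rays in the upper half-plane define each function in (15) for large $z$ with $-\pi-\eta<\arg z<\eta$. The rays in the lower half-plane define it for $-\eta<\arg z<\pi+\eta$. Both versions are bounded by (16), and by (18) they differ by exponentially small terms on the two overlaps. Hence they are Borel sums of one series. As $\eta$ is arbitrary, this series is summable in every non-real direction. Summability is preserved by sums and products, so it extends to $\mathcal R$.

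By case (b), for $\varphi\in\mathcal R$ the sum $S_\pm\varphi$ is holomorphic in the whole half-plane $\operatorname{Re}(ze^{\pm i\pi/4})>0$. There it behaves as $c+c_0/z+O(z^{-2})$ at infinity. The line of the inverse Laplace transform can thus be moved arbitrarily close to the boundary. This gives $\mathcal B\varphi(re^{\pm i\pi/4})=O(e^{ar})$ for every $a>0$, so the Laplace integral converges for all $B>0$.

Finally, for large $z$ the system (18), (19) for the bounded sequence $X(p)$ is a contraction, so $X(p)$ is bounded uniformly in $z$. Hence $\hat\epsilon_{\rm TBA}-2S_+A_{1,1}$ and $\hat\rho_{\rm TBA}-S_+\varrho_1$ are exponentially small. This proves (I).

## 4 Resurgence

Since $\mathsf{ED}=0$, equation (18) is solved by

$$A(\tau)=A(1-\tau\mathsf DA)^{-1}+\tau\mathsf E,\qquad\varrho(\tau)=(1-\tau A\mathsf D)^{-1}\varrho .\tag{20}$$

As formal series in the exponentials, these satisfy

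$$\partial_\tau A(\tau)=A(\tau)\mathsf DA(\tau)+\mathsf E,\qquad\partial_\tau\varrho(\tau)=A(\tau)\mathsf D\varrho(\tau).$$

Regard $A_{j,k}=A_{k,j}$ and $\varrho_j$ for a moment as independent variables, and let $\mathsf d_n$ be the derivations defined by the right hand sides of (3). The differential equations say that (20) is the flow $\exp(\tau\sum_{n\in\Lambda}e^{-nz}\mathsf d_n)$. For a polynomial $\varphi$, write its image under the flow with $\tau=-1$ as $\sum e^{-nz}\varphi_n$. Each $\varphi_n$ is again a polynomial, and $\varphi_0=\varphi$.

By (16) the geometric series in (20) converge for large $z\in\Lambda$. For $\Lambda=\mathbb R_+$ we obtain, for every $L$,

$$S_+\varphi=\sum_{n=0}^{L-1}e^{-nz}S_-\varphi_n+O(e^{-Lz}),\qquad z\to+\infty .\tag{21}$$

Appendix C converts (21) into a statement about the Borel plane. The function $\mathcal B\varphi$ continues from the upper half-plane through each interval $(k,k+1)$, $k\ge0$, and in the lower half-plane it becomes

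$$\sum_{n=0}^k\mathcal B\varphi_n(t-n).\tag{22}$$

Its singularity at $k\ge1$, reached from above, is simple and is described by $\varphi_k$. The same argument applies to upward crossings ($\tau=1$) and to $\Lambda=\mathbb R_-$.

Consequently, finite sums of integer translates of Borel transforms of elements of $\mathcal R$ keep this form whenever the real axis is crossed at a non-integer point. Any path avoiding $\mathbb Z$ can be deformed to have finitely many crossings. So $\mathcal B\varphi$ continues along it, with simple singularities on every sheet.

The singularities reached from one side of $\Lambda$ define the Stokes automorphism, which is therefore $\exp(-\sum e^{-nz}\mathsf d_n)$. Taking the logarithm gives $\Delta_n=\mathsf d_n$ on $\mathcal R$. This proves (II).

## 5 Passing to the running coupling $\alpha$

Following [1], put $x=2/\alpha$ and $\epsilon/\rho^2=\pi f/x$, so that

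$$xe^x=\frac4e\,ze^z\hat\rho^2,\qquad f=\frac{x\hat\epsilon}{z\hat\rho^2}.\tag{23}$$

Series that are summable and simple resurgent with singularities in $\mathbb Z$ remain so under substitution into convergent series. The same is true for composition with, and inversion of, changes of variable $z+\text{const}+O(1/z)$ in this class. Borel summation commutes with these operations [12].

By (23), $x-z$ is a convergent series in $1/z$ and $\hat\rho-1$. Hence $f(x)$ is simple resurgent, and summable in all non-real directions. Its alien derivatives $D_n$ with respect to $x$ obey the chain rule derived in section 5 of [1],

$$D_nf=\Big(\frac{4z\hat\rho^2}{ex}\Big)^n\Big[\frac f{\hat\epsilon}\Delta_n\hat\epsilon-\frac{2x(f+\dot f)}{(1+x)\hat\rho}\Delta_n\hat\rho\Big],\qquad\dot f=\frac{df}{dx}.$$

Inserting (3) gives $D_1f=-16i/e$ and, for $p\in\mathcal P$,

$$D_pf=4is_p\Big(\frac{4z\hat\rho^2}{ex}\Big)^pA_{1,-p}\Big[\frac{fA_{1,-p}}{\hat\epsilon}-\frac{x(f+\dot f)\varrho_{-p}}{(1+x)\hat\rho}\Big]=\frac{4is_p(4/e)^p}{p(p-1)^2}+O(1/x).\tag{24}$$

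All other $D_nf$ vanish. So $D_nf\ne0$ exactly for $n\in\{1\}\cup\mathcal P$. In particular $D_3f=0$, which explains the relation $D_1D_3f=0$ suggested by the numerics of [1].

## 6 The pattern of all generations

The first cases of (3) are as follows.

| $\Delta_n$ | $-4$ | $-3$ | $-2$ | $-1$ | $1$ | $2$ | $3$ |
|---|---|---|---|---|---|---|---|
| $\hat\epsilon$ | 0 | $3iA_{1,3}^2$ | 0 | $i\hat\epsilon^2$ | $-4i$ | $2iA_{1,-2}^2$ | 0 |
| $\hat\rho$ | 0 | $\frac{3i}2A_{1,3}\varrho_3$ | 0 | $i\hat\epsilon\hat\rho$ | 0 | $iA_{1,-2}\varrho_{-2}$ | 0 |

The entries with $|n|\le2$ agree with [1], and those with $n>0$ agree with [7].

Evaluating commutators on the generators gives

$$[\Delta_m,\Delta_n]=0\ \ (m+n\ne0),\qquad[\Delta_{-p},\Delta_p]=4H_p,\qquad[H_p,\Delta_{\pm p}]=\pm2\Delta_{\pm p}.\tag{25}$$

Here $H_p$ multiplies a monomial by the number of its indices equal to $-p$. Thus each pair $\Delta_{\pm n}$ generates a copy of $sl(2)$, and different copies commute.

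The functions $\phi_-=\hat\epsilon/\hat\rho$ and $\phi_+=1/\hat\rho$ satisfy $\Delta_1\phi_-=-4i\phi_+$, $\Delta_{-1}\phi_+=-i\phi_-$ and $\Delta_{\pm1}\phi_\pm=0$. It was conjectured in [1] that $\Delta_2^2\phi_\pm$ obey the same relations. By (25) this holds for $\Delta_2^n\phi_\pm$ with any $n$. We also find $\Delta_{-3}\phi_-=i/16+O(1/z)$, a quantity that was seen there to be non-zero.

The second and third generations of [1] are

$$E=A_{1,-2}^2,\qquad R=2A_{1,-2}\varrho_{-2},\qquad\frac{\tilde E}E=\frac{\tilde R}R=-4A_{-2,-2}.$$

As a check, the coefficients printed in [1] give $1-\frac1{4z}+(\frac9{32}+\frac{\ln2}2)z^{-2}+\dots$ for both ratios. Note that $\Delta_{-2}\tilde E=16iE$, so the vanishing of $\Delta_{-2}$ on the first two generations does not persist.

## 7 Median resummation and its convergence

### 7.1 A positivity estimate

Fix any $z>0$ and take $\vartheta=\pi/4$. In this section $p$ runs over the positive poles.

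Call $F$ *admissible* if it is holomorphic for $\operatorname{Re}\kappa\ge0$, $\kappa\ne0$, and obeys the bound on the right of (17). Such an $F$ lies in $H^2$. With $F^\sharp(y)=\overline{F(\bar y)}$, Cauchy's formula reads $\langle F,\frac1{\kappa+y}\rangle=F^\sharp(y)$. Pair $F$ with $F+\int_\vartheta F\,d\mu/(\kappa+y)$; the double integral converges absolutely by (17). The real part of the result is

$$\mathcal E(F)=\|F\|^2+\operatorname{Re}\int_\vartheta FF^\sharp\,d\mu .$$

The map $(JF)(\kappa)=e^{z\kappa}\sigma(-\kappa)F(-\kappa)$ is a unitary involution of $L^2(i\mathbb R)$. Apply (10) to $FF^\sharp$. The residue terms $is_pe^{-pz}|F(p)|^2$ are purely imaginary, so

$$\mathcal E(F)=\langle F,(1+J)F\rangle=\tfrac12\|F+JF\|^2 .$$

Put $\Phi=F/g\in H^2$. Then $F+JF=g(\kappa)\,[\Phi(\kappa)+e^{z\kappa}\Phi(-\kappa)]$. The two terms in the bracket lie in the Hardy spaces of opposite half-planes and are orthogonal. Since $|g|\ge1$, we get $\mathcal E(F)\ge\|\Phi\|^2$.

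Now define the sequence $VF=(\sqrt{s_p}\,F(p))_p$. Its squared $\ell^2$ norm is $\frac2\pi\sum_{l\ge1}|\Phi(2l)|^2$. The functions $\sqrt{2/\pi}\,/(\kappa+2l)$ have Gram matrix $1/\pi(l+l')$, whose norm is at most one by Hilbert's inequality [10]. Therefore

$$\|VF\|^2\le\|\Phi\|^2\le\mathcal E(F).\tag{26}$$

We apply this to

$$M_{pp'}=\sqrt{s_ps_{p'}}\,S_+A_{-p,-p'},\qquad \mathbf a_p=\sqrt{s_p}\,S_+A_{1,-p},\qquad\mathbf r_p=\sqrt{s_p}\,S_+\varrho_{-p}.$$

The vector $\mathbf r$ lies in $\ell^2$ by (16) and $s_p\le2/\pi$.

For a finite sequence $c$, take $F=-\sum c_p\sqrt{s_p}\,P_{-p}$. It is admissible, its source is $\sum c_p\sqrt{s_p}/(\kappa+p)$, and $VF=-Mc$. Hence

$$\|VF\|^2\le\mathcal E(F)=\operatorname{Re}\sum_pc_p\overline{(VF)_p}\le\|c\|\,\|VF\| ,$$

which shows that $\|M\|\le1$.

Next take $F=P_1-u_1$. By (14) and (10),

$$\mathcal E(F)=-\operatorname{Re}\int_\vartheta u_1F^\sharp d\mu\le|\langle F,Ju_1\rangle|+\|Vu_1\|\,\|VF\| .$$

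The function $u_1$ is orthogonal to $H^2$ and has $\|u_1\|^2=\frac12$. So the first term equals $|\langle F+JF,u_1\rangle|\le\mathcal E(F)^{1/2}$. Also $\|Vu_1\|^2\le\frac2\pi\sum(2l-1)^{-2}=\frac\pi4<1$. By (26) we get $\mathcal E(F)^{1/2}\le2$. Since $\mathbf a=VF+Vu_1$, we have shown that for every $B>0$

$$\|M\|\le1,\qquad\|\mathbf a\|\le3 .\tag{27}$$

### 7.2 Summing over the sectors

Put $\xi_p=\sqrt{s_p}X(p)$, $q=e^{-4B}$ and $Q=\operatorname{diag}(q^{p/2})$. Equations (18) and (19) become

$$\xi=\mathbf a+iMQ\xi,\qquad\hat\epsilon_{\rm TBA}=S_+\hat\epsilon-2ie^{-2B}+2i\,\mathbf a^TQ\xi,\qquad\hat\rho_{\rm TBA}=S_+\hat\rho+i\,\mathbf r^TQ\xi .$$

Since $\xi$ is bounded, $Q\xi\in\ell^2$, and then $\xi\in\ell^2$.

Let $q$ vary with $M$ and $\mathbf a$ fixed. By (27), $\|MQ\|\le|q|$, so $\xi=(1-iMQ)^{-1}\mathbf a$ is holomorphic for $|q|<1$. The physical value $q=e^{-4B}$ always lies in this disc. Expanding in $q$ gives (5), with the coefficients (4).

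This expansion is (20) at $\tau=\frac12$. By section 4 it equals $S_+\exp(\frac12\sum_{n>0} e^{-nz}\Delta_n)$ applied to the perturbative series, which is the median resummation.

To obtain (6), write $\xi=\sum\xi^{(n)}q^n$ and $Q\xi=\sum c^{(n)}q^n$. Then $\xi^{(0)}=\mathbf a$ and $\xi^{(n)}=iMc^{(n)}$ for $n\ge1$. Also $c^{(n)}_{2l}=\xi^{(n-l)}_{2l}$ for $l\le n$, and the other components vanish. It follows that

$$\sum_{k=1}^n\|c^{(k)}\|^2\le\sum_{k=0}^{n-1}\|\xi^{(k)}\|^2\le\|\mathbf a\|^2+\sum_{k=1}^{n-1}\|c^{(k)}\|^2 .$$

Thus $\|c^{(n)}\|\le\|\mathbf a\|$, and $|S_+\hat\epsilon_n|=2|\mathbf a^Tc^{(n)}|\le18$. This proves (III).

### 7.3 The trans-series in $\alpha$

The median resummation of $f$, in powers of $e^{-2/\alpha}$, converges to $f_{\rm TBA}$ for sufficiently small $\alpha$.

To see this, treat $\nu=e^{-z}$ in (5) as an independent variable. By (16) and (20), both right hand sides are holomorphic and close to 1 when $\nu$ is small and $z$ is large and near the positive axis. Substitute $z=x+\eta$ and $\nu=\lambda e^{-\eta}$ in the logarithm of the first equation of (23). By Rouché's theorem it has a unique root $\eta$ near $1-2\ln2$. This root is holomorphic in a disc $|\lambda|<\lambda_0$ that is the same for all large $x$. Hence $f_{\rm TBA}$ is a convergent series in $\lambda=e^{-x}$.

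Its coefficients arise from those of (5) by differentiation and the operations of section 5, all of which commute with $S_+$. They are therefore the lateral sums of the coefficients obtained by formal substitution.

It remains to identify the formal result. With $\dot\Delta=\sum_{n>0} e^{-nz}\Delta_n$ and $\dot D=\sum_{n>0} e^{-nx}D_n$, the alien chain rule is $\dot D(\varphi\circ z)=(\dot\Delta\varphi)\circ z+(\varphi'\circ z)\dot Dz$. It exponentiates to $e^{\dot D/2}(\varphi\circ z)=(e^{\dot\Delta/2}\varphi)\circ(e^{\dot D/2}z)$. Applied to (23), this shows that the formal substitution gives $e^{\dot D/2}f$.

### 7.4 The O(N) models

Let $N\ge5$, $\beta=1/(N-2)$ and $\gamma=2\beta-1$. The kernel and its factor are [2, 7]

$$1-\tilde K=\frac{1-e^{-2\pi\beta|\omega|}}{1+e^{-\pi|\omega|}},\qquad g(\kappa)=\frac{(\kappa/2e)^{\kappa/2}}{\sqrt{\beta\kappa}\,(\beta\kappa/e)^{\beta\kappa}}\,\frac{\Gamma(1+\beta\kappa)}{\Gamma(\frac12+\frac\kappa2)} ,$$

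and again $|g|\ge1$. The running coupling $v>0$ is defined by $z=1/v+\gamma\ln v$. We normalize by $Y(1)=\hat\epsilon_{\rm TBA}/2$ and $Y\simeq\sqrt{\pi\kappa/v}\,\hat\rho_{\rm TBA}$. Four parts of the proof need modification.

*The contour.* The derivation of (11) is unchanged. On $\pm i\mathbb R_+$ the function $\sigma$ equals

$$\sigma_\pm(y)=\frac{1+e^{\pm i\pi y}}{(1-e^{\pm2\pi i\beta y})\,g(y)^2}=\pm ie^{\mp i\pi\gamma y/2}y^{\gamma y}h(y),\qquad h(y)=e^{cy}\frac{\Gamma(1-\beta y)\Gamma(\frac12+\frac y2)}{\Gamma(1+\beta y)\Gamma(\frac12-\frac y2)},$$

with $c=1+\ln2+2\beta(\ln\beta-1)$. Let $\mathcal P$ and $\mathcal Z=-\mathcal P$ be the poles and zeros of $h$. They are simple and lie at integers, and $1\in\mathcal Z$. The positive poles are the multiples of $p_1=\operatorname{lcm}(2,N-2)$. There $\sigma_-$ has residue $-is_p$, with $s_p=1/(\pi\beta g(p)^2)>0$.

Choose $\vartheta>0$ with $\pi|\gamma|\tan\vartheta<z$, so that $e^{-zy}\sigma_-$ decays up to the ray. Moving both half-axes to this ray gives the equality of the outer members of (10), with $\mathcal A=(\sigma_+-\sigma_-)/2i$. In the energy, the residue at $y=1$ now gives $-2\sigma_-'(1)e^{-2B}$ in place of $-2ie^{-2B}$.

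For the density we use $b(\kappa/v)$ in appendix A. The integrand of $\varrho_j$ in (15) becomes

$$b(y/v)\Big[\frac{e^{-y/v}}{j(j-y)}+\frac{e^{-zy}\mathcal A(y)-e^{-y/v}}{y}P_j(y)\Big].$$

*Summability.* For $\operatorname{Re}(y/v)>0$ the weight is

$$e^{-zy}\mathcal A(y)=e^{-y/v}(y/v)^{\gamma y}\cos\frac{\pi\gamma y}2\;h(y).$$

With the principal branch of the power, it is single-valued in $v$ and meromorphic in $y$. By Stirling's formula, the factor multiplying $e^{-y/v}$ is $O(e^{C|y|\ln(1/|v|)})$ away from the poles for small $v$. Near the origin it is $1+O(|y|+|y\ln(y/v)|)$.

So $w=e^{-y/v}+O(|v|\ln\frac1{|v|})$ and case (a) applies. The estimates (16) and (17) persist, since the weighted norm absorbs the extra logarithm. The residues in (18) are $O(e^{-a|p/v|})$ for some $a>0$. Section 3.3 then gives summability in $v$ in all non-real directions.

*Positivity.* The Gram matrix in section 7.1 becomes $1/(\pi\beta p_1(l+l'))$, and $\beta p_1\ge1$. So (26) holds. Also $\|Vu_1\|^2\le\frac\beta\pi\sum(l-\beta)^{-2}\le\frac\pi4$.

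*Solvability for all $B>0$.* This replaces case (b). The function $w-e^{-r}$ is continuous and vanishes at $0$ and $\infty$. So $\mathsf C(w-e^{-r})$ is a norm limit of Hilbert–Schmidt operators. As $1+\mathsf Ce^{-r}$ is invertible, $1+\mathsf Cw$ is Fredholm of index zero, both on $L^2$ and on the weighted space.

A null vector in the weighted space extends to an admissible $F$ with $\mathcal E(F)=0$, so it vanishes by (26). The operator is thus invertible on the weighted space. Its range in $L^2$ is then dense, so it is invertible there too. This continues the lateral sums analytically to all $B>0$.

The bounds (27) and the expansion in section 7.2 now apply, with $q=e^{-2p_1B}$, $Q=\operatorname{diag}(q^{p/p_1})$, and the poles in (4) summing to $np_1$. For every $B>0$,

$$\hat\epsilon_{\rm TBA}=S_+\hat\epsilon-2\sigma_-'(1)e^{-2B}+\sum_{n\ge1}q^nS_+\hat\epsilon_n,\qquad\hat\rho_{\rm TBA}=S_+\hat\rho+\sum_{n\ge1}q^nS_+\hat\rho_n,$$

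with $|S_+\hat\epsilon_n|\le18$. This proves (IV).

## Appendix

### A The formula for the density

The function $b$ behaves as $2/\sqrt{\pi u}$ at the origin and tends to 1 at infinity for $|\arg u|\le\pi$. The continuation formula for $K_1$ [13] gives

$$b(e^{\mp i\pi}u)=\tilde b(u)\pm ie^{-u}b(u),\qquad\tilde b(u)=\sqrt{\pi u}\,e^{-u/2}I_1(u/2).\tag{A.1}$$

Cauchy's theorem then yields

$$b(u)=1+\frac1\pi\int_0^\infty\frac{e^{-t}b(t)}{u+t}\,dt .\tag{A.2}$$

Let $k(\kappa)=b(z\kappa)/\kappa$. The product $Yk$ is holomorphic in the right half-plane. It is $O(\kappa^{-2})$ at infinity and behaves as $2\hat\rho_{\rm TBA}/\kappa$ at the origin. Hence the principal value of $\int Yk\,d\omega/2\pi$ along $\kappa=i\omega$ is $-\hat\rho_{\rm TBA}$.

Insert (11) and change $\kappa\to-\kappa$ in its first term. By (A.1), $k(-\kappa)=-\tilde b(z\kappa)/\kappa\mp ie^{-z\kappa}k(\kappa)$ for $\pm\omega>0$. Therefore

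$$\hat\rho_{\rm TBA}=\int\frac{d\omega}{2\pi}X(\kappa)\frac{\tilde b(z\kappa)}\kappa-\int\frac{d\omega}{2\pi}(\sigma-i\operatorname{sgn}\omega)e^{-z\kappa}k(\kappa)X(\kappa).$$

Since $\tilde b(z\kappa)/\kappa\in H^2$, only the pole of $X$ contributes to the first integral, which equals $\tilde b(z)$. By (A.1) and (A.2),

$$\tilde b(z)=\tfrac12\big[b(e^{i\pi}z)+b(e^{-i\pi}z)\big]=1-\int_*\frac{b(zy)e^{-zy}}{1-y}\frac{dy}\pi .$$

Tilting the contour in the second integral gives (13).

### B The bound $|\mathcal A|\le1$ on $\arg y=\pm\pi/4$

By conjugation it suffices to take $y=t(1+i)$ with $t>0$.

For $t\le\frac12$ we use $\ln\mathcal A=-2\sum_{k\ \rm odd}\eta_ky^k/k$, where $\eta_k=\sum_{n\ge1}(-1)^{n-1}n^{-k}\in(0,1)$ and $\eta_1=\ln2$. For odd $k$ we have $|\operatorname{Re}y^k|=t|y|^{k-1}$, and $|y|^2\le\frac12$. Hence $\ln|\mathcal A|\le-2t(\ln2-\frac13)<0$.

For $\frac12\le t\le\frac32$ we use (9), $|g|\ge1$ and

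$$\Big|\cot\frac{\pi y}2\Big|^2=\frac{\cosh\pi t+\cos\pi t}{\cosh\pi t-\cos\pi t}\le1 .$$

For $t\ge\frac32$ the same formula gives $\ln|\cot\frac{\pi y}2|\le\ln\coth\frac{\pi t}2\le3e^{-\pi t}$. As $1/g$ is bounded, $\ln|g|^2$ is at least the Poisson integral of its boundary value $\ln\coth\frac{\pi|\omega|}2\ge2e^{-\pi|\omega|}$. On $0\le\omega\le3$ the Poisson kernel is at least $1/(2\pi t)$. Thus

$$\ln|g(y)|^2\ge\frac{1-e^{-3\pi}}{\pi^2t}>\frac1{10t}>3e^{-\pi t},$$

and again $|\mathcal A|<1$.

### C From lateral sums to the Borel plane

Fix $L$ and a large $z_0$. For $\varphi\in\mathcal R$ with constant term $c$, define

$$T_\pm\varphi(t)=-\frac{ce^{z_0t}}t+\int_0^{\infty e^{\pm i\pi/4}}\frac{e^{z_0(t-u)}\,\mathcal B\varphi(u)}{u-t}\,du .$$

This function is holomorphic off the ray. Its value on the counterclockwise side exceeds that on the other side by $2\pi i\,\mathcal B\varphi(t)$. Near the origin it is $-c/t-\mathcal B\varphi(t)\ln t$ plus a holomorphic function. For $\operatorname{Re}t<0$ it equals $\int_{z_0}^\infty e^{zt}S_\pm\varphi\,dz$.

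Applying this last integral to the remainder in (21) gives a function $\psi(t)$ that is holomorphic for $\operatorname{Re}t<L$. In that half-plane,

$$\Psi(t)=\psi(t)+\sum_{n<L}T_-\varphi_n(t-n)-T_+\varphi(t)$$

is holomorphic off the rays $e^{i\pi/4}\mathbb R_+$ and $n+e^{-i\pi/4}\mathbb R_+$. By (21) it vanishes for $\operatorname{Re}t<0$, and hence for $|\arg t|>\pi/4$.

Crossing the upper ray shows that $\Psi=2\pi i\,\mathcal B\varphi$ for $0<\arg t<\pi/4$. So $\Psi/2\pi i$ continues $\mathcal B\varphi$ through $(k,k+1)$ into the strip between the lower rays $k$ and $k+1$. Crossing the lower rays $0,\dots,k$ instead shows that $\Psi/2\pi i$ equals (22) in this strip. The expression (22) is holomorphic in the whole lower half-plane.

Near $t=k\ge1$ the only singular term of $\Psi$ is $T_-\varphi_k(t-k)$. This is a simple singularity, with pole and logarithm determined by $\varphi_k$. Since $L$ is arbitrary, these statements hold for all $k$.
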